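\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\Omg}{\Omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\pa}{\partial}
\renewcommand{\div}{\nabla\cdot}
\newcommand{\uu}{\vec{u}}
\newcommand{\ff}{\vec{f}}
\newcommand{\nn}{\vec{n}}
\newcommand{\mm}{\vec{m}}
\newcommand{\ba}{\vec{a}}
\newcommand{\bb}{\vec{b}}
\newcommand{\rr}{\vec{r}}
\newcommand{\ps}{p_{\mbox{\tiny S}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\uspace}{H^2\cap H^1_0(\Omega,\R^N)}

\begin{document}

\title[Stokes pressure and viscosity]{On the Domination of Stokes Pressure by
Viscosity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
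Liu, Liu and Pego proved that for no-slip velocity fields in a bounded domain,
the squared $L^2$ norm of the Stokes pressure gradient is at most $\beta$ times
that of the Laplacian, up to a lower-order term. They obtained this first for
every $\beta>2/3$ and later for every $\beta>1/2$. We derive the stronger
result from one product-rule identity, used twice, and the Cauchy-Schwarz
inequality. The proof involves no decomposition of the velocity and no elliptic
estimates at the boundary. It requires only a $C^2$ boundary and gives an
explicit constant.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

A viscous incompressible fluid that fills a bounded domain $\Omg\subset\R^N$
and adheres to the wall $\Gam=\pa\Omg$ is governed by
\begin{equation}\label{NSE}
\pa_t\uu+\uu\cdot\grad\uu+\grad p=\nu\lap\uu+\ff,\qquad
\div\uu=0,\qquad \uu|_\Gam=0.
\end{equation}
Let $\PP$ be the Helmholtz projection, so that $I-\PP$ is the orthogonal
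projection of $L^2(\Omg,\R^N)$ onto $\grad H^1(\Omg)$. The viscous contribution
to $\grad p$ is then $\nu(I-\PP)\lap\uu$. Liu, Liu and Pego \cite{LLP1,LLP2}
extend this expression to fields of arbitrary divergence by defining the
{\em Stokes pressure} $\ps$ through
\begin{equation}\label{StokesP}
\PP(-\lap\uu)=-\lap\uu+\grad(\div\uu)+\grad\ps .
\end{equation}
Their main theorem says that $\grad\ps$ is smaller than $\lap\uu$ by a fixed
factor, to leading order. It is the estimate behind their stability results for
schemes that treat the pressure explicitly. We prove it in the following form.

\begin{theorem}\label{T.main}
Suppose $N\ge2$ and $\Omg\subset\R^N$ is a bounded connected domain with $C^2$
boundary. For each $\eps>0$ there is a constant $C$ such that every
$\uu\in\uspace$ and its Stokes pressure satisfy
\begin{equation}\label{StokesPE}
\int_\Omg|\grad\ps|^2\le\beta\int_\Omg|\lap\uu|^2+C\int_\Omg|\grad\uu|^2,
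\qquad \beta=\tfrac12+\eps .
\end{equation}
\end{theorem}

This contains Theorem~1 of \cite{LLP2}, where $\Gam$ is $C^3$ and
$\beta=\frac23+\eps$. That paper proves the estimate for some $\beta<1$. The
value $\frac23+\eps$ is reached in \cite{LLP1} by expansion in
Laplace-Beltrami eigenfunctions on $\Gam$. The same authors later obtained
$\frac12+\eps$ for $C^3$ domains \cite{LLP3,LLP4}, using the fact that in a thin
tube along $\Gam$ the normal and tangential gradients of a harmonic function
have almost the same norm. This is the closest earlier work, and the simplest
proof that we know of. The constant $\frac12$ is optimal in a half-space. Cozzi
and Pego \cite{CP} showed that no $\beta<1$ works in a planar domain with a
straight corner.

Two ideas below come from Liu, Liu and Pego: the Stokes pressure is driven by
the tangential velocity near the wall, and about half of the energy of a
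harmonic function there is tangential. The identity we use is a matrix form of
the classical identity of Rellich \cite{Re}. A multiplier built from a defining
function of the domain also produces the number $\frac12$ in Crouzeix's study
of the Uzawa operator \cite{Cr}.

Our contribution is to obtain both facts from that single identity, in forms
that combine at once. For an explicit symmetric matrix field $A$ we show that
\begin{equation}\label{plan}
\|\grad\ps\|^2=\ip{\lap\uu,A\grad\ps}+O\big(\|\grad\uu\|\,\|\grad\ps\|\big),
\qquad
\|A\grad\ps\|^2\le\tfrac12(1+\eps)\|\grad\ps\|^2 ,
\end{equation}
and the Cauchy-Schwarz inequality finishes the proof.

By comparison, the argument of \cite{LLP2} splits $\uu=\uu_\perp+\uu_\parallel$
and removes $\uu_\perp$ from the pressure by a boundary identity in
$H^{-1/2}(\Gam)$. It then expands $\|\lap\uu\|^2$ and bounds both
$\ip{\lap\uu_\perp,\lap\uu_\parallel}$ and $\|\lap\uu_\parallel-\grad\ps\|^2$
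from below, the latter by a Neumann-to-Dirichlet estimate on the surfaces
parallel to $\Gam$. (As we recall them, \cite{LLP3,LLP4} keep this scheme and
replace its last ingredient by the estimate in tubes.) None of these steps
occurs here, and Lemma~\ref{L.half}, our counterpart of the estimate in tubes,
takes a few lines. Since we never differentiate the normal field twice, a $C^2$
boundary suffices.

\section{Estimate of the Stokes pressure}\label{S.proof}

We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omg)$, and $\nn$ for the outward unit normal on $\Gam$. Vectors are
columns. For a vector field $\ba$ and a matrix field $M$ we set
$(\grad\ba)_{ij}=\pa_ja_i$ and $(\div M)_i=\sum_j\pa_jM_{ij}$.

As $\Gam$ is $C^2$, there is $s_0>0$ such that the distance $\Phi$ to $\Gam$ is
$C^2$ on $\{x\in\bar\Omg:\Phi(x)<s_0\}$ \cite[Lemma~14.16]{GT}. On that set
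$|\grad\Phi|=1$, and $\grad\Phi=-\nn$ on $\Gam$. Choose a smooth function $\eta$
with $\eta(0)=0$, $\eta'(0)=1$, $0\le\eta'\le1$, and $\eta'=0$ on
$[s_0/2,\infty)$. Then $\rho=\eta(\Phi)$ belongs to $C^2(\bar\Omg)$, is positive
in $\Omg$, and vanishes on $\Gam$. Its gradient $\mm=\grad\rho$ satisfies
$|\mm|\le1$ in $\Omg$ and $\mm=-\nn$ on $\Gam$. Let $K>0$ be the maximum of the
operator norm of the symmetric matrix $\grad\mm$.

Given $\lambda>0$, define
\begin{equation}\label{Adef}
w=e^{-\lambda\rho},\qquad A=w\,\big(|\mm|^2I-\mm\mm^t\big).
\end{equation}
The matrix $A$ is symmetric and $C^1$ on $\bar\Omg$, and its eigenvalues are
$0$ and $w|\mm|^2$. Thus
\begin{equation}\label{Aprop}
0\le A\le I\quad\text{in }\Omg,\qquad A=I-\nn\nn^t\quad\text{on }\Gam .
\end{equation}

\subsection{An identity of Rellich type}

For a Lipschitz vector field $\ba$ and a scalar $v\in H^2_{\rm loc}(\Omg)$, put
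\[
T(\ba,v)=\ba(\grad v)^t-(\grad v)\ba^t+(\ba\cdot\grad v)I,\qquad
E(\ba)=\grad\ba+(\grad\ba)^t-(\div\ba)I .
\]
The product rule gives
\begin{equation}\label{Rellich}
\div T(\ba,v)=\ba\,\lap v+E(\ba)\grad v .
\end{equation}
Indeed, the $i$th component of the left side is
$\sum_j\big(\pa_j(a_i\pa_jv)-\pa_j(a_j\pa_iv)+\pa_i(a_j\pa_jv)\big)$, and the two
terms containing $a_j\pa_i\pa_jv$ cancel.

The field $T(\ba,v)$ takes values in the linear space $\VV$ of matrices that are
the sum of an antisymmetric matrix and a multiple of $I$. Such fields have the
following property.

\begin{lemma}\label{L.orth}
If $M\in H^1_0(\Omg,\VV)$ and $q\in H^1(\Omg)$ is harmonic, then
$\ip{\div M,\grad q}=0$.
\end{lemma}

\noindent{\bf Proof:}
By density we may take $M\in C_c^\infty(\Omg,\VV)$. Then
$\ip{\div M,\grad q}=-\int_\Omg\sum_{i,j}M_{ij}\pa_i\pa_jq$. The integrand
vanishes because the Hessian of $q$ is symmetric and has trace zero. $\square$

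\subsection{An identity for the Stokes pressure}

Let $\uu\in\uspace$. Since $\div\uu\in H^1(\Omg)$, definition \eqref{StokesP}
reads $\grad\ps=(I-\PP)(\lap\uu-\grad\div\uu)$, that is,
\begin{equation}\label{weak}
\ip{\grad\ps,\grad\phi}=\ip{\lap\uu-\grad\div\uu,\grad\phi}
\quad\text{for all }\phi\in H^1(\Omg).
\end{equation}
The field $\lap\uu-\grad\div\uu$ has zero divergence in the sense of
distributions, so $\ps\in H^1(\Omg)$ is harmonic.

\begin{lemma}\label{L.pair}
Let $\ba_1,\dots,\ba_N$ be the columns of $A$, and set
$\rr=\sum_kE(\ba_k)\grad u_k$. Then
\begin{equation}\label{pair}
\|\grad\ps\|^2=\ip{A\lap\uu+\rr,\grad\ps}.
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
Consider the field
\[
M=\grad\uu-(\grad\uu)^t-\sum_kT(\ba_k,u_k)\in H^1(\Omg,\VV).
\]
Because $\uu$ vanishes on $\Gam$, so do its tangential derivatives. Hence the
trace of $\grad u_k$ is $b_k\nn$ with $b_k=\nn\cdot\grad u_k$, and
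$\grad\uu=\bb\nn^t$ on $\Gam$. By \eqref{Aprop} we have
$A\bb=\bb-(\bb\cdot\nn)\nn$ there, so on $\Gam$
\[
\sum_kT(\ba_k,u_k)=(A\bb)\nn^t-\nn(A\bb)^t+(A\bb\cdot\nn)I
=\bb\nn^t-\nn\bb^t=\grad\uu-(\grad\uu)^t .
\]
Therefore $M\in H^1_0(\Omg,\VV)$. By \eqref{Rellich},
\[
\div M=(\lap\uu-\grad\div\uu)-(A\lap\uu+\rr).
\]
Now \eqref{pair} follows from Lemma~\ref{L.orth} with $q=\ps$ and from
\eqref{weak} with $\phi=\ps$. $\square$

\subsection{An estimate for harmonic functions}

\begin{lemma}\label{L.half}
Every harmonic $q\in H^1(\Omg)$ satisfies
\begin{equation}\label{half}
\|A\grad q\|^2\le\ip{A\grad q,\grad q}
\le\frac12\Big(1+\frac{NK}{\lambda}\Big)\|\grad q\|^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
The first inequality holds since $0\le A\le I$. For $0<\theta<1$, the field
$\ba=\max(\theta-w,0)\,\mm$ is Lipschitz with compact support in $\Omg$, where
$q$ is smooth. So Lemma~\ref{L.orth} applies to $M=T(\ba,q)$, and
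\eqref{Rellich} gives $\ip{E(\ba)\grad q,\grad q}=0$. Almost everywhere,
$E(\ba)=0$ on $\{w\ge\theta\}$. On $\{w<\theta\}$ we use
$\grad w=-\lambda w\mm$ to find
\begin{align*}
E(\ba)&=\lambda w\big(2\mm\mm^t-|\mm|^2I\big)+(\theta-w)E(\mm)\\
&=\lambda\big(w|\mm|^2I-2A\big)+(\theta-w)E(\mm).
\end{align*}
Let $\theta\to1$. As $w<1$ in $\Omg$, dominated convergence yields
\[
2\ip{A\grad q,\grad q}=\int_\Omg w|\mm|^2|\grad q|^2
+\frac1\lambda\int_\Omg(1-w)\,\grad q\cdot E(\mm)\grad q .
\]
If $\kappa_1,\dots,\kappa_N$ are the eigenvalues of $\grad\mm$, those of
$E(\mm)$ are $\kappa_i-\sum_{j\ne i}\kappa_j\le NK$. Since $0\le w\le1$ and
$|\mm|\le1$, we obtain \eqref{half}. $\square$

\subsection{Proof of \eqref{StokesPE} for every $\beta>\frac12$}

By \eqref{Adef}, the first derivatives of the entries of $A$ are bounded by
$\lambda+4K$. Hence each $E(\ba_k)$ has operator norm at most $3N(\lambda+4K)$,
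and
\[
\|\rr\|\le L\|\grad\uu\|,\qquad L=3N^{3/2}(\lambda+4K).
\]
Take $\lambda=NK/\eps$. The symmetry of $A$ and Lemmas~\ref{L.pair}
and~\ref{L.half} give
\[
\|\grad\ps\|^2\le\|\lap\uu\|\,\|A\grad\ps\|+\|\rr\|\,\|\grad\ps\|
\le\bigg(\sqrt{\frac{1+\eps}2}\,\|\lap\uu\|+L\|\grad\uu\|\bigg)\|\grad\ps\| .
\]
We may assume $\grad\ps\ne0$. Divide by $\|\grad\ps\|$, square, and use
$(x+y)^2\le(1+\delta)x^2+(1+\delta^{-1})y^2$ with $\delta=\eps/(1+\eps)$. The
result is
\[
\|\grad\ps\|^2\le\Big(\frac12+\eps\Big)\|\lap\uu\|^2
+\Big(2+\frac1\eps\Big)L^2\,\|\grad\uu\|^2 .
\]
This proves Theorem~\ref{T.main}, with
$C=9N^3K^2(2+\eps^{-1})(4+N\eps^{-1})^2$. $\square$

\begin{thebibliography}{9}

\bibitem{CP}
E.~Cozzi and R.~L. Pego,
{\em On optimal estimates for the Laplace-Leray commutator in planar domains
with corners}, arXiv:0912.3958.

\bibitem{Cr}
M.~Crouzeix,
{\em On an operator related to the convergence of Uzawa's algorithm for the
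Stokes equation}, in Computational Science for the 21st Century, Wiley, 1997.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
{\em Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, 1983.

\bibitem{LLP1}
J.-G. Liu, J.~Liu and R.~L. Pego,
{\em Divorcing pressure from viscosity in incompressible Navier-Stokes
dynamics}, arXiv:math/0502549.

\bibitem{LLP2}
J.-G. Liu, J.~Liu and R.~L. Pego,
{\em On incompressible Navier-Stokes dynamics: a new approach for analysis and
computation}, arXiv preprint, March 2005.

\bibitem{LLP3}
J.-G. Liu, J.~Liu and R.~L. Pego,
{\em Stability and convergence of efficient Navier-Stokes solvers via a
commutator estimate}, Comm. Pure Appl. Math. {\bf 60} (2007), 1443--1487.

\bibitem{LLP4}
J.-G. Liu, J.~Liu and R.~L. Pego,
{\em Estimates on the Stokes pressure by partitioning the energy of harmonic
functions}, RIMS K\^oky\^uroku Bessatsu {\bf B1} (2007).

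\bibitem{Re}
F.~Rellich,
{\em Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein
Randintegral}, Math. Z. {\bf 46} (1940), 635--636.

\end{thebibliography}

\end{document}
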